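\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\mathbf u}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Well-posedness and upstream stagnation]{Well-posedness and upstream stagnation for steady Euler flows in an infinitely long nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, L\"u, Shahgholian and Xie constructed steady Euler flows that enter a planar nozzle as a Poiseuille flow, and proved uniqueness among flows without interior stagnation points. We prove existence and uniqueness in a single class, which allows stagnation regions. The upstream profile may be any Lipschitz function that is positive almost everywhere, and the walls need not converge downstream.

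No sign of the velocity is assumed: it suffices that almost every moving particle comes from upstream. For profiles vanishing exactly at the two walls, and nozzles that are straight far upstream, we show that a stagnation region appears in every nozzle except the straight strip. Its free boundary consists of convex or concave graphs, which are $C^\infty$ for profiles of Poiseuille type.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Does the velocity at the entrance of a long nozzle determine the steady ideal flow inside it? We study this question for
\begin{equation}\label{euler}
(\bu\cdot\nabla)\bu+\nabla p=0,\quad \Div\bu=0\quad\text{in }\Omega,\qquad \bu\cdot\mathbf n=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega=\{(x,y):h_0(x)<y<h_1(x)\}$. We call $\Omega$ a \emph{nozzle} if, for some $\alpha\in(0,1)$,
\[
\|h_i\|_{C^{2,\alpha}(\R)}<\infty,\qquad \inf(h_1-h_0)>0,\qquad (h_0,h_1)\to(0,1)\ \text{ as }x\to-\infty.
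\]
A \emph{flow} is a bounded Lipschitz field $\bu=(u_1,u_2)$ on $\overline\Omega$ that solves \eqref{euler}. We prescribe
\begin{equation}\label{far}
u_1(x,y)\to U(y)\quad\text{as }x\to-\infty,\quad\text{for each }y\in(0,1).
\end{equation}
Throughout the paper $U\in C^{0,1}([0,1])$, $U\ge0$ and $U\not\equiv0$.

The problem is delicate when the fluid can come to rest. The closest earlier result is the following one.

\begin{theorem}[{Li--L\"u--Shahgholian--Xie \cite[Theorems 1.2 and 1.4]{LLSX}}]\label{thm0}
Let $U=6Qy(1-y)$ with $Q>0$. Let $(h_0,h_1)$ equal $(0,1)$ far upstream and $(a,b)$ far downstream, where $0\le a<b\le1$.
\begin{enumerate}
\item At most one flow in $C^2(\Omega)$ satisfies \eqref{far} and $u_1>0$ in $\Omega$.
\item There is a flow satisfying \eqref{far} that has $u_1>0$ between two $C^1$ graphs and vanishes elsewhere in $\Omega$. Off the walls, these graphs are $C^{1,\beta}$.
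\item This flow has a stagnation region if $h_0<0$ somewhere and either $h_1=1-h_0$ or $h_1\equiv1$.
\end{enumerate}
\end{theorem}

Part (1) does not apply to the flow in part (2) once a stagnation region is present. The theorem also leaves open existence for other profiles and for wider outlets, and the question of which nozzles produce stagnation.

\subsection{Main results}
Let $X_t$ be the particle map of $\bu$, and let $M=\max_i\sup|h_i'|$. We say that $z\in\Omega$ \emph{comes from upstream} if the first coordinate of $X_t(z)$ tends to $-\infty$ as $t\to-\infty$.

\begin{theorem}\label{thmU}
For a flow in a nozzle satisfying \eqref{far}, the following are equivalent:
\begin{enumerate}
\item[(a)] $u_1\ge0$ in $\Omega$;
\item[(b)] almost every $z$ with $\bu(z)\ne0$ comes from upstream;
\item[(c)] $|u_2|\le Mu_1$ and $u_1\geq 0$ in $\Omega$.
\end{enumerate}
At most one flow satisfies \eqref{far} and these conditions.
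\end{theorem}

Such a flow will be called \emph{admissible}. When $U>0$ a.e., put
\[
d_*=\int_0^1\frac{U\,dy}{\sqrt{U^2-\min U^2}}\in[1,\infty].
\]

\begin{theorem}\label{thmE}
\begin{enumerate}
\item If $U>0$ a.e., then every nozzle has exactly one admissible flow.
\item This flow converges to a shear flow as $x\to+\infty$ if $(h_0,h_1)=(a,b)$ for large $x$, with arbitrary $a<b$. The same holds if $(h_0,h_1)\to(a,b)$ and $b-a\le d_*$.
\item If $U(0)=U(1)=0$ and $U$ vanishes on a set of positive measure, then some nozzle has no admissible flow.
\end{enumerate}
\end{theorem}

The third theorem describes the stagnation region. Write $S=\R\times(0,1)$.

\begin{theorem}\label{thmS}
Let $U(0)=U(1)=0$ and $U>0$ in $(0,1)$, and let $\bu$ be the admissible flow. There are $M$-Lipschitz functions $h_0\le\tilde h_0<\tilde h_1\le h_1$, with graphs $\tilde\Gamma_0,\tilde\Gamma_1$, such that
\[
u_1>0\ \text{ in }\tilde\Omega=\{\tilde h_0(x)<y<\tilde h_1(x)\},\qquad \bu=0\ \text{ in }\Omega\setminus\tilde\Omega .
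\]
They have the following properties.
\begin{enumerate}
\item If $\Omega\supset S$, then $\tilde\Omega=S$ and $\bu=(U,0)$ in $S$. Otherwise
\begin{equation}\label{width}
\dist(z,\tilde\Gamma_0)+\dist(z,\tilde\Gamma_1)<1\quad\text{for all }z\in\tilde\Omega .
\end{equation}
\item $\tilde h_0$ is convex on each interval where $\tilde h_0>h_0$, and $\tilde h_1$ is concave on each interval where $\tilde h_1<h_1$.
\item Suppose $(h_0,h_1)=(0,1)$ on $(-\infty,L]$. Then the stagnation region $\Omega\setminus\overline{\tilde\Omega}$ is nonempty if and only if $\Omega\ne S$. If $\Omega\not\supset S$, then $\tilde h_0>0$ on all of $(-\infty,L]$, or $\tilde h_1<1$ on all of $(-\infty,L]$.
\item If $U\in C^1([0,1])$ and $U'(0)>0>U'(1)$, then $\tilde h_i\in C^1(\R)$. If moreover $U\in C^\infty([0,1])$, then $\tilde h_i$ is $C^\infty$ on $\{\tilde h_i\ne h_i\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
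By Theorem \ref{thmU}, the flow of Theorem \ref{thm0}(2) is the only admissible one. By Theorem \ref{thmS}(3), the class of flows in Theorem \ref{thm0}(1) is empty unless $\Omega=S$. In particular, an arbitrarily small constriction detaches a Poiseuille flow from a wall all the way to $x=-\infty$.
\end{remark}

\begin{remark}
Condition (b) cannot be dropped. A compactly supported radial vortex can be placed in any stagnation region, as in \cite{DN}, without changing \eqref{far}. See \cite{HXZ} for nonuniqueness in the strip.
\end{remark}

\subsection{Related results}
Rotational nozzle flows without stagnation were constructed by Xie and Xin \cite{XX} for small vorticity, and by Chen, Huang, Wang and Xiang \cite{CHWX} for large vorticity. These works concern compressible flows, and \cite{CHWX} also covers the incompressible limit. They require a positive incoming velocity and sign conditions at the walls. Chen, Deng and You \cite{CDY} removed the sign conditions for subsonic flows with a contact discontinuity. Their solutions are continued in the wall amplitude until the horizontal mass flux degenerates or the flow becomes sonic.

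In a straight strip, Hamel and Nadirashvili \cite{HN} proved that flows with $\inf|\bu|>0$ are shear flows. Gui, Xie and Xu \cite{GXX} reached this conclusion under a condition on the flow angle that includes $u_1\ge0$. Thus uniqueness under (a) is known for $\Omega=S$. Drivas and Nualart \cite{DN} treated laminar flows in straight periodic channels, and Cao, Fan and Zhan \cite{CFZ} treated flows with $u_1\geq0$ in rectangles. We know of no earlier uniqueness theorem for flows with stagnation regions in a curved nozzle.

Theorem \ref{thm0} is quoted from the arXiv version of \cite{LLSX}. The abstract of the journal version states the uniqueness theorem for upstream shear flows; we have not seen the full journal text.

\subsection{Key ideas of proofs}
Under (b), the flow angle is defined by following streamlines, and its size is controlled by counting crossings of a line. We then bound it with an energy argument adapted from \cite{GXX}.

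Uniqueness rests on the pointwise identity \eqref{key}, which compares two velocities at equal values of $x$ and of the stream function. These are the classical von Mises variables, used also in \cite{CDY,CFZ}. The identity is a symmetric form of the calibration by translates of a monotone solution (cf.\ \cite{AAC}). It involves neither the inverse of the stream function nor the vorticity, so stagnation causes no difficulty. It leads to a differential inequality in the spirit of Ladyzhenskaya and Solonnikov \cite{LS}.

For existence we use the sliding method \cite{BN} and pass to the limit in Bernoulli's law. Theorem \ref{thmS} follows from a maximum principle for the pressure that holds across the stagnation set. Away from that set, the underlying equation for the pressure is known; see \cite{GLXX}. The interpretation of $\tilde\Gamma_i$ as a free boundary of obstacle type is due to \cite{LLSX}.

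\subsection{Organization of the paper}
Section \ref{s2} treats the flow angle, the pressure and Bernoulli's law, and Section \ref{s3} treats shear flows. Theorem \ref{thmU} is proved in Section \ref{s4}. Theorems \ref{thmE} and \ref{thmS} are proved in Section \ref{s5}.

\subsection{Notation}
We write $z=(x,y)$, $q=|\bu|$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The graph of $h_i$ is $\Gamma_i$, and $K$ is the Lipschitz constant of $U$. Set
\[
\bar\psi(y)=\int_0^yU,\qquad Q=\bar\psi(1),\qquad F(\bar\psi(y))=\tfrac12U(y)^2 .
\]
Since $|UU'|\le K\bar\psi'$, the function $F$ is well defined and $K$-Lipschitz on $[0,Q]$. We often use
\begin{equation}\label{cv}
\int_a^bg(\varphi)\varphi'\,dy=\int_{\varphi(a)}^{\varphi(b)}g(s)\,ds,
\end{equation}
valid for nondecreasing $\varphi\in C^1$ and for Borel $g$ that is bounded or nonnegative, with $\infty\cdot0=0$. For example, it shows that $F>0$ a.e. Positive constants $c,C$ may depend on the nozzle and on the flows considered.

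\section{Stream function formulation}\label{s2}

Define $\psi$ by $\nabla\psi=(-u_2,u_1)$ and $\psi=0$ on $\Gamma_0$. It is constant on $\Gamma_1$. We extend $\psi$ and $\bar\psi$ by their boundary values to $\R^2$ and $\R$. If \eqref{far} holds, then $\psi=Q$ on $\Gamma_1$, and the Lipschitz bounds give, as $x\to-\infty$,
\begin{equation}\label{far2}
\psi(x,\cdot)\to\bar\psi\ \text{ uniformly},\qquad \bu(x,\cdot)\to(U,0)\ \text{ locally uniformly in }(0,1).
\end{equation}
The momentum equation can be written in either of the forms
\begin{equation}\label{forms}
\nabla\big(p+\tfrac12q^2\big)=\Delta\psi\,\nabla\psi,\qquad \nabla^\perp p=u_1\nabla u_2-u_2\nabla u_1 .
\end{equation}
On $O=\{z\in\overline\Omega:q(z)>0\}$, every local argument $\theta$ of $\bu$ therefore satisfies
\begin{equation}\label{conj}
\nabla^\perp p=q^2\nabla\theta,\qquad q|\nabla\theta|\le|\nabla\bu| .
\end{equation}

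\subsection{The flow angle and the pressure}

\begin{lemma}\label{angle}
Let $\bu$ be a flow that satisfies (a), or satisfies \eqref{far} and (b). Then $\bu$ has a continuous argument $\theta$ on $O$ such that
\[
\theta=\arctan h_i'\ \text{ on }O\cap\Gamma_i,\qquad q|\theta|\le C .
\]
In the first case $|\theta|\le\pi/2$. In the second, $\theta(X_t(z))\to0$ as $t\to-\infty$ for a.e.\ $z\in O$.
\end{lemma}

\begin{proof}
Under (a), take the argument in $[-\pi/2,\pi/2]$. Now assume \eqref{far} and (b).

\emph{Step 1. Definition almost everywhere.} By (b) and \eqref{far2}, $0\le\psi\le Q$ on $O$. So $\psi$ is locally constant on $\{\psi\notin[0,Q]\}$, and this set must be empty.

Call $z\in O$ \emph{good} if it comes from upstream and $s=\psi(z)$ satisfies $0<s<Q$ and $F(s)>0$. The good points form an invariant set of full measure in $O$. By Fubini's theorem in a flow box, almost every point of a segment transversal to $\bu$ is good.

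For such $s$ and large $R$, \eqref{far2} shows that $\{\psi=s,\ x\le-R\}$ is a single graph over $x$. On it $u_1>0$, and $\bu\to(\sqrt{2F(s)},0)$. Hence the backward trajectory $\gamma_z$ of a good point is a simple regular $C^1$ curve that crosses $\{x=-R\}$ exactly once. Define $\theta$ on $\gamma_z$ as the continuous argument of $\bu$ that tends to $0$ upstream.

\emph{Step 2. Continuity.} Let $z_0\in O\cap\Omega$, let $\vartheta$ be a continuous argument of $\bu$ near $z_0$, and let $\Sigma$ be a short segment through $z_0$ orthogonal to $\bu(z_0)$. Take good points $z,z'\in\Sigma$ with $\psi(z)<\psi(z')$. As $\psi$ is strictly monotone on $\Sigma$, the disjoint curves $\gamma_z,\gamma_{z'}$ meet $\Sigma$ only at their endpoints.

For large $R$, follow $\gamma_z$ from $\{x=-R\}$ to $z$, then $\Sigma$ to $z'$, then $\gamma_{z'}$ backwards, and finally $\{x=-R\}$ downwards. This is a Jordan curve. It lies in $\{x\ge-R\}$, so it is positively oriented. The two trajectories and the two left corners turn the tangent by $\theta(z)-\theta(z')+\pi$. The two right corners turn it by $\pi+\vartheta(z')-\vartheta(z)$. The total is $2\pi$ by the theorem of turning tangents \cite{Hopf}.

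Thus $\theta-\vartheta$ is constant on the good points of $\Sigma$. It is also constant along short arcs of trajectories, so $\theta$ extends continuously to a neighborhood of $z_0$.

If $z_0\in O\cap\Gamma_i$, then $u_1(z_0)>0$ because $0\le\psi\le Q$. Repeat the argument with the wall up to $z_0$, whose tangent angle is $\arctan h_i'$, in place of one trajectory. This gives continuity at $z_0$ and the boundary value.

\emph{Step 3. The bound.} Let $z$ be good and $\gamma(t)=X_t(z)$. We use the secant map of \cite{Hopf}. The vector $\gamma(t')-\gamma(t)$ has a continuous argument $\Theta(t,t')$ for $t<t'\le0$, which extends to the diagonal with $\Theta(t,t)=\theta(\gamma(t))$. For very negative $t$, the point $\gamma(t)$ is strictly leftmost on $\gamma([t,0])$, so $|\Theta(t,0)|<\pi/2$. Since $\Theta(0,0)=\theta(z)$, the curve $\gamma_z$ meets every line through $z$ in at least $|\theta(z)|/\pi-2$ points.

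Fix $z_0\in O$ and put $q_0=q(z_0)$. A unit vector $e$ parallel to one of $(\pm1,2M+1)$ satisfies $|\partial_e\psi(z_0)|\ge cq_0$. The line $z_0+\R e$ meets $\overline\Omega$ in a segment $\Sigma$ with $c\le|\Sigma|\le C$. On a subsegment of length $cq_0$ we have $|\partial_e\psi|\ge cq_0$ and $|\theta-\theta(z_0)|\le1$. Let $N(s)$ be the number of points of $\Sigma$ where $\psi=s$. Then
\[
N(s)\ge|\theta(z_0)|/\pi-3\quad\text{on a set of measure at least }cq_0^2 .
\]
Let $\Sigma_j$ be the components of $\Sigma\cap\{\partial_e\psi\ne0\}$. Each of them is all of $\Sigma$ or has an endpoint where $\partial_e\psi=0$. In both cases $|\psi(\Sigma_j)|\le C|\Sigma_j|^2$. Since $N=\sum_j\mathbf 1_{\psi(\Sigma_j)}$ a.e.,
\[
\|N\|_{L^2}\le\sum_j|\psi(\Sigma_j)|^{1/2}\le C|\Sigma|\le C .
\]
The two estimates give $q_0|\theta(z_0)|\le C$.
\end{proof}

\begin{pro}\label{maxp}
Under the assumptions of Lemma \ref{angle}, condition (c) holds and $p\le\sup_{\partial\Omega}p$ in $\Omega$.
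\end{pro}

\begin{proof}
If $g,T$ are Lipschitz on $\overline\Omega$, $T$ has bounded support, and one of them vanishes on $\partial\Omega$, then
\begin{equation}\label{jac}
\int_\Omega\nabla^\perp g\cdot\nabla T=0 .
\end{equation}
Let $\eta(x)=\min\{1,(2-|x|/R)^+\}$ and $\chi_\varepsilon=\min\{1,(q/\varepsilon-1)^+\}$. By \eqref{conj},
\[
|\nabla p|\,|\nabla\chi_\varepsilon|\le C\mathbf 1_{\{\varepsilon<q<2\varepsilon\}}\to0\quad\text{in }L^1_{\rm loc}(\overline\Omega)\quad\text{as }\varepsilon\to0 .
\]

\emph{Step 1. The angle.} Put $\theta_0=\arctan M$ and $E=\{z\in O:\theta>\theta_0\}$. This is an open subset of $\Omega$. In \eqref{jac} take $g=p$ and $T=\eta^2\chi_\varepsilon\min\{(\theta-\theta_0)^+,k\}$. Let $\varepsilon\to0$ and then $k\to\infty$. Since $q|\theta|\le C$,
\begin{equation}\label{cacc}
\int_E\eta^2q^2|\nabla\theta|^2\le C\int_E\eta|\eta'|\,q|\nabla\theta| .
\end{equation}
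By the Cauchy--Schwarz inequality the left side is at most $C/R$. Hence $\nabla\theta=0$ in $E$, and $\Div\bu=0$ gives $\bu\cdot\nabla q=0$ there.

So $q$ and $\theta$ are constant along a trajectory while it lies in $E$. Such a trajectory can never leave $E$, and it is a complete straight line. Under (a) its angle lies in $(0,\pi/2]$, which is impossible in $\Omega$. Under (b) we contradict the last assertion of Lemma \ref{angle}. Thus $\theta\le\theta_0$. In the same way $\theta\ge-\theta_0$, and (c) follows.

\emph{Step 2. The pressure.} We may assume that $p_*=\sup_{\partial\Omega}p$ is finite. Taking $g=(p-p_*)^+$ and $T=\eta^2\chi_\varepsilon\theta$ gives \eqref{cacc} with $E=O\cap\{p>p_*\}$. Hence $\nabla p=0$ a.e.\ in $E$. Also $\nabla p=0$ a.e.\ outside $O$. So $g$ is constant, and therefore zero.
\end{proof}

Under (a), these proofs use neither \eqref{far} nor the limits of the walls. They apply in particular to any horizontal strip.

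\subsection{Bernoulli's law}
We call a flow an \emph{$F$-flow} if $u_1\ge0$, $\psi=Q$ on $\Gamma_1$, and the pressure can be normalized so that
\begin{equation}\label{bern}
p=F(\psi)-\tfrac12q^2 .
\end{equation}
This definition contains no far field condition.

\begin{pro}\label{propB}
A flow satisfying \eqref{far} and (a) is an $F$-flow.
\end{pro}

\begin{proof}
Let $\mathcal B=p+q^2/2$. By \eqref{forms}, $|\mathcal B_y|\le C\psi_y$ a.e. Thus $|\mathcal B(x,y)-\mathcal B(x,y')|\le C|\psi(x,y)-\psi(x,y')|$ for a.e.\ $x$, and by continuity for all $x$. So $\mathcal B=G(x,\psi)$ with $G(x,\cdot)$ Lipschitz.

For $g\in C^1([0,Q])$ we have $\Div(g(\psi)\mathcal B\bu)=0$. The flux of this field through a vertical section is $\int_0^Qg(s)G(x,s)\,ds$, and it does not depend on $x$. Hence $G=G(s)$.

By \eqref{far2}, the upstream translates of $(\bu,p)$ converge locally uniformly in $S$ to the weak solution with velocity $(U,0)$ and pressure $G(\bar\psi)-U^2/2$. This pressure must be constant, so $G-F$ is constant.
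\end{proof}

\section{Analysis on the shear flows}\label{s3}

\begin{lemma}\label{shear}
An $F$-flow in $\R\times(a,b)$ has stream function $\varphi(y)$, where
\[
\varphi'=\sqrt{2(F(\varphi)-P)}\quad\text{for a constant }P\le\min F .
\]
If $U>0$ a.e.\ and $b-a\le d_*$, there is at most one such flow. In particular, if $U>0$ a.e., the only $F$-flow in $S$ is $(U,0)$.
\end{lemma}

\begin{proof}
Here $M=0$, so $u_2=0$ by Proposition \ref{maxp}. Then $\psi=\varphi(y)$, the pressure is a constant $P$, and \eqref{bern} gives the equation. By \eqref{cv},
\begin{equation}\label{quad}
|\{t\in(a,y):\varphi'(t)>0\}|=\int_0^{\varphi(y)}\frac{ds}{\sqrt{2(F(s)-P)}} .
\end{equation}
Let $d(P)$ be the right side at $y=b$. It is strictly increasing in $P$ where finite, and \eqref{cv} gives $d(\min F)=d_*$ if $U>0$ a.e.

Suppose $b-a\le d_*$. If $P<\min F$, then $\varphi'>0$ everywhere. If $P=\min F$, then \eqref{quad} forces $\varphi'>0$ a.e. In both cases $d(P)=b-a$, which determines $P$. The left side of \eqref{quad} is then $y-a$, which determines $\varphi$.
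\end{proof}

\section{Uniqueness of the solutions}\label{s4}

\subsection{An identity for two flows}
We call $A=(A_1,A_2)\in C(\R\times[0,Q];\R^2)$ an \emph{$F$-field} if, for some continuous function $k$,
\begin{equation}\label{field}
\partial_x\int_0^sA_1(x,\sigma)\,d\sigma=F(s)-\tfrac12|A(x,s)|^2+k(x)\quad\text{for all }(x,s).
\end{equation}

\begin{lemma}\label{lemA}
For each $F$-flow there is an $F$-field $A$ with $\nabla\psi=A(x,\psi)$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
If $\psi$ is constant on a nontrivial vertical segment, then $u_1=0$ there, and $\bu=0$ by (c). So $A$ is well defined. It is continuous because $(x,y)\mapsto(x,\psi)$ is a proper map of $\overline\Omega$ onto $\R\times[0,Q]$. By \eqref{bern}, $p=P(x,\psi)$ with $P=F-|A|^2/2$.

Let $g\in C^1([0,Q])$ with $g(0)=1$ and $g(Q)=0$. Integrate $\Div(g(\psi)u_2\bu)=-g(\psi)p_y$ over $\Omega\cap\{x'<x<x''\}$. Using \eqref{cv}, we get
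\[
\Big[-\int_0^QgA_1\,d\sigma\Big]_{x'}^{x''}=\int_{x'}^{x''}\Big(P(x,0)+\int_0^Qg'P\,d\sigma\Big)dx .
\]
Let $g$ tend to $\mathbf 1_{[0,s]}$ through nonincreasing functions. This gives \eqref{field} with $k=-P(\cdot,0)$.
\end{proof}

\begin{lemma}\label{lemK}
Let $A,A^*$ be $F$-fields. Let $\psi,\psi^*$ be $C^1$ functions with values in $[0,Q]$ such that $\nabla\psi=A(x,\psi)$ and $\nabla\psi^*=A^*(x,\psi^*)$. Set
\[
V(x,y)=\int_{\psi^*(x,y)}^{\psi(x,y)}(A-A^*)(x,s)\,ds .
\]
Then $\partial_xV_1$ and $\partial_yV_2$ exist and are continuous, and
\begin{equation}\label{key}
\partial_xV_1+\partial_yV_2=\tfrac12|A-A^*|^2(x,\psi)+\tfrac12|A-A^*|^2(x,\psi^*).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{field} and the chain rule, the derivatives exist and are continuous, and their sum is
\[
\big((A-A^*)\cdot A\big)(x,\psi)-\big((A-A^*)\cdot A^*\big)(x,\psi^*)-\tfrac12\Big[|A|^2-|A^*|^2\Big]_{s=\psi^*}^{s=\psi}.
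\]
Collecting the terms at $s=\psi$ and those at $s=\psi^*$ gives \eqref{key}.
\end{proof}

\subsection{Uniqueness of flows in a nozzle}

\begin{pro}\label{same}
Any two $F$-flows in the same nozzle have the same field $A$.
\end{pro}

\begin{proof}
Form $V$ from the two flows and put $I(x)=\int_{h_0}^{h_1}V_1\,dy$. Since $V=0$ on the walls, \eqref{key} gives
\begin{equation}\label{Iprime}
I'(x)\ge\tfrac12\int_{h_0}^{h_1}|A-A^*|^2(x,\psi)\,dy .
\end{equation}
On the other hand, by \eqref{cv},
\begin{equation}\label{ric}
|I(x)|\le C\int_0^Q|A-A^*|\,ds=C\int_{h_0}^{h_1}|A-A^*|(x,\psi)\,u_1\,dy\le C\sqrt{I'(x)} .
\end{equation}
Thus $I'\ge cI^2$ on $\R$. A positive value of $I$ would force blow-up at a finite larger $x$, and a negative value at a finite smaller $x$. So $I\equiv0$, and \eqref{Iprime} gives $A=A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
\emph{Step 1. Equivalence.} By Proposition \ref{maxp}, each of (a) and (b) implies (c), and (c) contains (a). Assume (c), so that $x$ is nondecreasing along trajectories. Let $Z_R$ be the set of points whose backward trajectory stays in $\{|x|\le R\}$. It has finite measure, and the measure preserving map $X_{-1}$ sends it into itself. Hence $\int_{Z_R}(x-x\circ X_{-1})=0$. So $u_1=0$, and thus $\bu=0$, a.e.\ in $Z_R$. Every point that does not come from upstream lies in some $Z_R$, and (b) follows.

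\emph{Step 2. Uniqueness.} Let $\psi,\psi^*$ belong to admissible flows. By Propositions \ref{propB} and \ref{same} they have the same field $A$. By (c), $A_1=\lambda A_2$ with $\lambda$ bounded and Borel. For $g\in C^1([0,Q])$, the function $g(\psi)-g(\psi^*)$ vanishes on the walls, so
\[
\frac d{dx}\int_{h_0}^{h_1}\big(g(\psi)-g(\psi^*)\big)dy=\int_{h_0}^{h_1}\big(g'(\psi)\lambda(x,\psi)\psi_y-g'(\psi^*)\lambda(x,\psi^*)\psi^*_y\big)dy .
\]
The right side is zero by \eqref{cv}. The integral on the left tends to zero upstream, so it vanishes for all $x$. Thus the continuous nondecreasing functions $\psi(x,\cdot)$ and $\psi^*(x,\cdot)$ have the same distribution on $(h_0,h_1)$. They are therefore equal.
\end{proof}

\section{Existence of solutions and analysis on the stagnation region}\label{s5}

\subsection{Truncated problems and their limit}

\begin{lemma}\label{exist}
In every nozzle there is a function $\psi$, bounded in $W^{2,r}(\Omega\cap\{|x-t|<1\})$ uniformly in $t$ for each $r<\infty$, such that
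\[
\psi|_{\Gamma_0}=0,\quad\psi|_{\Gamma_1}=Q,\quad\psi_y\ge0,\quad|\Delta\psi|\le K,\quad\nabla(F(\psi))=\Delta\psi\,\nabla\psi .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Approximation.} Choose $f_n\in C_c^\infty((0,Q))$ with $|f_n|\le K$ and $f_n\to F'$ in $L^1$. Then $F_n(s)=F(0)+\int_0^sf_n$ tends to $F$ uniformly. Let $\Omega_n=\Omega\cap\{|x|<n\}$. Schauder's fixed point theorem gives a solution $\psi_n\in C^2(\Omega_n)\cap C(\overline{\Omega_n})$ of
\[
\Delta\psi_n=f_n(\psi_n)\ \text{ in }\Omega_n,\qquad\psi_n=Q\,\frac{y-h_0}{h_1-h_0}\ \text{ on }\partial\Omega_n .
\]
Since $f_n$ vanishes outside a compact subset of $(0,Q)$, the strong maximum principle gives $0<\psi_n<Q$ in $\Omega_n$.

\emph{Step 2. Monotonicity.} For $\tau>0$ let $w_\tau=\psi_n(x,y+\tau)-\psi_n(x,y)$. It is defined on the compact set where both points lie in $\overline{\Omega_n}$, and it is positive if one of them lies on $\partial\Omega_n$. Suppose that $\min w_\tau\le0$ for some $\tau>0$. By compactness there is a largest such $\tau$. For this $\tau$ we have $w_\tau\ge0$, with a zero at which both points are interior. As $f_n$ is Lipschitz, the strong maximum principle makes $w_\tau$ vanish on a whole component of $\Omega_n\cap(\Omega_n-(0,\tau))$. This contradicts its positivity on the boundary of that component. Hence $\partial_y\psi_n\ge0$.

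\emph{Step 3. The limit.} The local $W^{2,r}$ estimates up to the walls \cite[Theorems 9.11 and 9.13]{GT} are uniform for $|t|\le n-2$. So a subsequence converges locally in $C^1(\overline\Omega)$ and weakly in $W^{2,r}$. The identity $\nabla(F_n(\psi_n))=\Delta\psi_n\nabla\psi_n$ and the other properties pass to the limit.
\end{proof}

Thus $\bu=(\psi_y,-\psi_x)$ is bounded and solves \eqref{euler} with the pressure \eqref{bern}. To obtain an $F$-flow, it remains to prove that $\bu$ is Lipschitz.

\subsection{Lipschitz regularity}

\begin{lemma}\label{lip}
The function $\psi$ of Lemma \ref{exist} satisfies $D^2\psi\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Growth of the speed.} We claim that
\begin{equation}\label{growth}
q(z')\le C\big(q(z)+|z-z'|\big)\quad\text{for all }z,z'\in\overline\Omega .
\end{equation}
We argue by blow-up, as in the growth estimate of \cite[Section 5.3]{LLSX}. Suppose that $q(z_j')>j(q(z_j)+|z_j-z_j'|)$. Let $m_j(r)$ be the maximum of $q$ on $\overline\Omega\cap\overline{B_r(z_j)}$. Let $r_j$ maximize $m_j(r)/(q(z_j)+r)$ over $r\ge|z_j-z_j'|$. Then $m_j(r_j)>j(q(z_j)+r_j)$, so $r_j\to0$. On the rescaled domains, the functions
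\[
v_j(\zeta)=\frac{\psi(z_j+r_j\zeta)-\psi(z_j)}{r_j\,m_j(r_j)}
\]
satisfy
\[
\max_{\overline{B_1}}|\nabla v_j|=1,\quad\max_{\overline{B_R}}|\nabla v_j|\le R\ \ (R\ge1),\quad|\nabla v_j(0)|\le\frac1j,\quad|\Delta v_j|\le\frac Kj .
\]
They are constant on the rescaled walls, and so they are locally bounded in $C^{1,\alpha}$ up to those walls.

A subsequence converges to a nonconstant harmonic function $v$ with $\nabla v(0)=0$ and $v_y\ge0$. Its domain is the plane, or a half-plane with a nonvertical boundary on which $v$ is constant. In the plane, Liouville's theorem makes $v_y$ constant, so $v$ is affine. In the half-plane, $v$ minus its boundary value has one sign, so $v$ is again affine. This contradicts $\nabla v(0)=0$ and proves \eqref{growth}.

\emph{Step 2. Second derivatives.} Let $r=q(z)>0$ and $v(\zeta)=r^{-2}(\psi(z+r\zeta)-\psi(z))$. Then $|\nabla v(0)|=1$, $|\Delta v|\le K$, and $|\nabla v|\le C$ in $B_1$ by \eqref{growth}. Since $r\le\sup q$, the rescaled walls are uniformly $C^{2,\alpha}$ and uniformly separated. So there is $\delta>0$, independent of $z$, such that $|\nabla v|\ge1/2$ and $\|\nabla v\|_{C^\alpha}\le C$ on the part of the domain in $B_\delta$.

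By \eqref{conj}, the rescaled angle $\theta\in[-\pi/2,\pi/2]$ is a weak solution of $\Div(|\nabla v|^2\nabla\theta)=0$ there. Its values on the wall are bounded in $C^{1,\alpha}$. By \cite[Corollary 8.36]{GT}, it is bounded in $C^{1,\alpha}$ on $B_{\delta/2}$. In the original variables, $q|\nabla\theta|\le C$ on $O$.

With $e=\bu/q$ we have $\partial_eq+q\,\partial_{e^\perp}\theta=0$ and $\partial_{e^\perp}q-q\,\partial_e\theta=\Delta\psi$. Hence $|\nabla\bu|\le C$ a.e.\ in $O$. Outside $O$, $\nabla\bu=0$ a.e.
\end{proof}

\subsection{Asymptotic behavior}

\begin{proof}[Proof of Theorem \ref{thmE}]
\emph{Step 1. Part (1), and outlets with $b-a\le d_*$.} Let $\psi$ be the stream function of the $F$-flow just constructed. Suppose the walls tend to $(a,b)$ at one end. Every sequence of translates $\psi(\cdot+t_j,\cdot)$ towards that end has a subsequence converging to the stream function of an $F$-flow in $\R\times(a,b)$. The gradients converge locally uniformly in this strip. If $b-a\le d_*$, the limit is unique by Lemma \ref{shear}. Upstream it is $\bar\psi$, so the flow is admissible, and Theorem \ref{thmU} gives uniqueness. Downstream we obtain the second assertion of (2).

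\emph{Step 2. Straight outlets of any width.} Let $(h_0,h_1)=(a,b)$ for $x\ge L$. Let $\varphi$ be the limit along some sequence $t_j\to+\infty$. Its field is $A^*=(0,w(s))$ with $w=\sqrt{2(F-P)}$. Form $I$ from $\psi$ and $\psi^*=\varphi$ for $x>L$. Then \eqref{Iprime} and \eqref{ric} hold there, and hence $I\le0$.

Put $Y(s)=\min\{y\in[a,b]:\varphi(y)=s\}$. Then $w>0$ a.e., and $wY$ is continuous because $w$ vanishes at the jumps of $Y$. Define
\[
\Phi(x)=\int_a^b\int_{\varphi(y)}^{\psi(x,y)}w(s)(Y(s)-y)\,ds\,dy .
\]
The inner integral is positive unless $\psi(x,y)=\varphi(y)$. By Fubini's theorem and \eqref{cv} for $I$, and by differentiation for $\Phi$,
\[
I=\int_a^b\psi_x\,(Y(\psi)-y)\,\psi_y\,dy,\qquad\Phi'=\int_a^b\psi_x\,(Y(\psi)-y)\,w(\psi)\,dy .
\]
Therefore, by \eqref{Iprime},
\[
\Phi'\le\Phi'-I\le\frac{b-a}2\int_a^b\big(\psi_x^2+(\psi_y-w(\psi))^2\big)dy\le(b-a)I' .
\]
So $\Phi-(b-a)I$ is nonincreasing. It dominates $\Phi\geq 0$ and tends to zero along $t_j$. Thus $\Phi\to0$, and every subsequential limit equals $\varphi$. This completes (2).

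\emph{Step 3. Part (3).} Let $\ell=|\{U>0\}|<1$. By \eqref{cv}, $\kappa(s)=\int_0^s(2F)^{-1/2}$ satisfies $\kappa(\bar\psi(y))=|\{U>0\}\cap(0,y)|$. Its inverse $\varphi:[0,\ell]\to[0,Q]$ has derivative $\sqrt{2F(\varphi)}$. This derivative vanishes at both ends, and it is $K$-Lipschitz because $|U'|\le K\mathbf 1_{\{U>0\}}$ a.e. Extend $\varphi$ by constants.

Take a nozzle with $h_0\equiv0$ and $\min h_1=\ell$. There $\varphi(y)$ defines an $F$-flow with $A_1=0$. By Proposition \ref{same}, an admissible flow would have $u_2=0$. Then $\psi=\bar\psi(y)$, which forces $\bar\psi(\ell)=Q$. Likewise, an admissible flow in a nozzle with $h_1\equiv1$ and $\max h_0=1-\ell$ forces $\bar\psi(1-\ell)=0$. If both flows existed, then $|\{U>0\}|\le(2\ell-1)^+<\ell$, a contradiction.
\end{proof}

\subsection{Existence and shape of the stagnation region}
From now on $U$ and $\bu$ are as in Theorem \ref{thmS}. Statements about $\tilde h_1$ follow from those about $\tilde h_0$ by the reflection $y\mapsto1-y$.

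\begin{proof}[Proof of Theorem \ref{thmS}, except part (4)]
\emph{Step 1. The sign of the pressure.} Put $\tilde h_0(x)=\max\{y:\psi(x,y)=0\}$ and $\tilde h_1(x)=\min\{y:\psi(x,y)=Q\}$. By (c), the extended function $\psi$ is nondecreasing in the directions $(\pm1,M)$. Hence the $\tilde h_i$ are $M$-Lipschitz. Each point of $\Omega\setminus\tilde\Omega$ is an extremum of $\psi$, so $\bu=0$ there.

Since $F(0)=F(Q)=0$, \eqref{bern} gives $p=-q^2/2\le0$ on the walls. By Proposition \ref{maxp}, $p\le0$ in $\Omega$. Thus $q^2\ge2F(\psi)>0$ in $\tilde\Omega$, and $u_1>0$ there by (c). By \eqref{conj}, $\Div(q^{-2}\nabla p)=0$ weakly in the connected set $\tilde\Omega$. The strong maximum principle \cite[Theorem 8.19]{GT} shows that $p\equiv0$ or $p<0$ in $\tilde\Omega$.

\emph{Step 2. Part (1).} If $p\equiv0$, then $\theta$ is constant in $\tilde\Omega$, and it is zero by \eqref{far2}. Hence $\psi=\bar\psi(y)$ and $S=\tilde\Omega\subset\Omega$. Conversely, if $\Omega\supset S$, then $(U,0)$ extended by zero is admissible, so it equals $\bu$. All parts of the theorem are clear in this case.

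We may therefore assume that $\Omega\not\supset S$, so that $p<0$ in $\tilde\Omega$. Let $\rho\in[0,1]$ be defined by $\psi=\bar\psi(\rho)$. In $\tilde\Omega$ we have $|\nabla\rho|=q/\sqrt{2F(\psi)}>1$. From $z\in\tilde\Omega$, follow the field $-\nabla\psi/q$. The function $\rho$ decreases at a rate greater than one, so the curve reaches $\tilde\Gamma_0$ after a length less than $\rho(z)$. Arguing likewise with $\nabla\psi/q$, we get
\begin{equation}\label{rho}
\dist(z,\tilde\Gamma_0)<\rho(z),\qquad\dist(z,\tilde\Gamma_1)<1-\rho(z).
\end{equation}
This proves \eqref{width}.

\emph{Step 3. Part (2).} A continuous function on an interval is convex unless its difference with some affine function has a strict interior local maximum. Suppose this happens for $\tilde h_0$ at $x_0$, where $z_0=(x_0,\tilde h_0(x_0))\in\Omega$. Let $\nu$ be the upward unit normal of the corresponding line, and put $n(z)=\nu\cdot(z-z_0)$.

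For small $r$, the closed disk $\overline{B_{2r}(z_0)}$ lies in $\Omega\cap\{\psi<Q\}$, and $n<0$ at every zero of $\psi$ in it other than $z_0$. If $z\in\partial B_r(z_0)$ and $n(z)\ge0$, then \eqref{rho} gives $\rho(z)>\dist(z,\tilde\Gamma_0)\ge n(z)$. If $n(z)<0$, then $\rho(z)>n(z)$ trivially. So $\rho\ge n+\varepsilon$ on $\partial B_r(z_0)$ for some $\varepsilon\in(0,1)$.

The function $\psi^*=\bar\psi(n+\varepsilon)$ is $C^1$, and its gradient is given by the $F$-field $A^*=\sqrt{2F(s)}\,\nu$. The open set $D=\{z\in B_r(z_0):\psi^*>\psi\}$ contains $z_0$, and $\psi^*=\psi$ on $\partial D$. So $V=0$ on $\partial D$. Integrating along horizontal and vertical lines gives $\int_D(\partial_xV_1+\partial_yV_2)=0$. By \eqref{key}, $A(x_0,s)=A^*(x_0,s)$ for $s=\bar\psi(\varepsilon)\in(0,Q)$. Then $p=0$ at the point above $z_0$ where $\psi=s$. This contradicts $p<0$ and proves (2).

We record a consequence. If $h_0+\Lambda x^2$ is convex on an interval and $\Lambda\ge0$, then
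\begin{equation}\label{semi}
\tilde h_0+\Lambda x^2\ \text{ is convex on that interval.}
\end{equation}
Indeed, a strict local maximum of its difference with an affine function cannot occur where $\tilde h_0>h_0$, by (2). At a point where $\tilde h_0=h_0$, it would be such a maximum for $h_0+\Lambda x^2$ too.

\emph{Step 4. Part (3).} By \eqref{semi} with $\Lambda=0$, the functions $\tilde h_0$ and $1-\tilde h_1$ are convex on $(-\infty,L]$. They are bounded and nonnegative there, hence nondecreasing. If each had a zero, both would vanish on a half-line. This contradicts \eqref{width} at $z=(x,1/2)$ for very negative $x$. So one of them is positive on all of $(-\infty,L]$.
\end{proof}

\begin{remark}
Separation far ahead of a constriction was predicted for viscous flow at large Reynolds number by the formal asymptotics of Smith \cite{Smith}.
\end{remark}

\subsection{Regularity of the free boundary}
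We use two known facts about solutions $\psi\ge0$ of $\Delta\psi=g\mathbf 1_{\{\psi>0\}}$ near a free boundary point $z_0$ with $g(z_0)>0$.
\begin{enumerate}
\item[(R1)] If $g$ is Lipschitz and $\{\psi=0\}$ has positive density at $z_0$, then the free boundary is $C^{1,\beta}$ near $z_0$ for some $\beta\in(0,1)$ \cite{Caf,FGS}.
\item[(R2)] If the free boundary is $C^1$, $\psi$ is $C^2$ up to it from the positive side, and $g\in C^{k,\beta}$ with $k\ge1$, then the free boundary is $C^{k+1,\beta}$ \cite[Theorem 1]{KN}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmS}(4)]
By \eqref{forms} and \eqref{bern}, $\Delta\psi=F'(\psi)=U'(\rho)$ in $\tilde\Omega$.

\emph{Step 1. Global $C^1$ regularity.} By \eqref{semi}, $\tilde h_0$ is semiconvex on $\R$. It suffices to exclude a point $z_0\in\tilde\Gamma_0$ with one-sided slopes $\sigma_-<\sigma_+$. At such a point $\nabla\psi(z_0)=0$, since $\psi=0$ on $\tilde\Gamma_0$.

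As $\psi\in C^{1,1}(\overline\Omega)$, the functions $r^{-2}\psi(z_0+r\,\cdot)$ converge along a sequence $r\to0$ to a function $v\in C^{1,1}(\overline W)$, where $W=\{y>\max(\sigma_-x,\sigma_+x)\}$. We have $\Delta v=U'(0)$ in $W$ and $v=0$ on $\partial W$.

The wall is $C^1$, so on at least one side of $z_0$ the curve $\tilde\Gamma_0$ lies locally in $\Omega$, where $\nabla\psi=0$ on it. Thus $\nabla v=0$ on one ray of $\partial W$. Let $\nu$ be the inner unit normal of that ray. The harmonic function $v-\frac12U'(0)(\nu\cdot z)^2$ has zero Cauchy data on the ray, so it vanishes in $W$. But $\nu\cdot z>0$ on the other ray, where $v=0$. This is a contradiction.

\emph{Step 2. Higher regularity.} Let $U$ be smooth and $z_0\in\tilde\Gamma_0\cap\Omega$. Near $0$, the function $\sqrt{\bar\psi(y)}$, $y\ge0$, is smooth with positive derivative. So near $z_0$ we have $\Delta\psi=g\mathbf 1_{\{\psi>0\}}$, where $g=H(\sqrt\psi)$, $H$ is smooth and $H(0)>0$. The square root of a nonnegative $C^{1,1}$ function is locally Lipschitz. By (R1), the following holds near $z_0$ for $k=1$:
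\begin{equation}\label{ind}
\tilde h_0\in C^{k,\beta},\qquad g\in C^{k-1,\beta}\ \text{ in }\overline{\tilde\Omega}.
\end{equation}

Assume \eqref{ind} for some $k\ge1$. Each derivative $\partial_j\psi$ vanishes on $\tilde\Gamma_0$ and solves $\Delta\partial_j\psi=\partial_jg$ weakly in $\tilde\Omega$. Schauder theory gives $\psi\in C^{k+1,\beta}$ up to $\tilde\Gamma_0$. With $t=y-\tilde h_0(x)$, Taylor's formula in $y$ gives
\[
\nabla\psi=t\,\mathbf m,\qquad\psi=t^2\mu,\qquad\mathbf m,\mu\in C^{k-1,\beta}.
\]
On $\tilde\Gamma_0$ we have $2\mu=\psi_{yy}=g/(1+(\tilde h_0')^2)>0$. Hence $\nabla\sqrt\psi=\mathbf m/(2\sqrt\mu)$ belongs to $C^{k-1,\beta}$, and $g\in C^{k,\beta}$ up to $\tilde\Gamma_0$. Extend $g$ across $\tilde\Gamma_0$ in this class. Then (R2) gives \eqref{ind} for $k+1$. By induction, and since $z_0$ is arbitrary, $\tilde h_0$ is $C^\infty$ on $\{\tilde h_0>h_0\}$.
\end{proof}

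\end{document}
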